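\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\bits}{\{0,1\}}
\newcommand{\CKT}{\mathsf{CKT}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Efficient Codes and a Tight Converse for\\ Adversaries with Rate-Limited Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider binary channels in which an adversary learns an $rn$-bit function of the $n$-bit codeword and then flips up to $pn$ bits. Ruzomberka, Wang and Love showed that if the function has polynomial-size circuits and $r<1-H(p)$, then unstructured random codes achieve the Shannon capacity $1-H(p)$. We prove two results. First, the same rate is achieved, over the same range of $r$, by deterministic codes that are encoded and decoded in polynomial time. The construction is unconditional if public coins may be tossed once, and explicit under a circuit hardness assumption. It also withstands adaptive observations and, for $p<1/4$, polynomial-size channels that see the whole codeword. Second, if the observation function is unrestricted, then for every $p\in(0,1/2)$ the capacity is exactly $1-H(p)-r$ for all sufficiently small $r$. This matches Langberg's lower bound for partially oblivious channels. Thus the first bits that an adversary observes cost nothing when they are easy to compute, and cost one bit of rate each when they are arbitrary.
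\end{abstract}

\begin{IEEEkeywords}
Adversarial channels, capacity, computationally bounded channels, oblivious channels, efficient decoding
\end{IEEEkeywords}

\section{Introduction}

Coding theory has two classical accounts of noise. In Shannon's \cite{Shannon}, each bit is flipped independently with probability $p$, and the capacity is $1-H(p)$. In Hamming's, any $pn$ bits may be flipped by an adversary who knows the codeword. The second account gives the stronger guarantee at a strictly smaller rate \cite{MRRW}, and for $p\ge1/4$ that rate is zero.

\subsection{Between the Two Models}

Ruzomberka, Wang and Love \cite{RWL} ask for an intermediate model with two properties. We add a third.
\begin{enumerate}
\item[]\textbf{Property 1:} The capacity is $1-H(p)$.
\item[]\textbf{Property 2:} The adversary may use any strategy from a rich class, and the code must work against all of them.
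\item[]\textbf{Property 3:} Rates near capacity are reached with polynomial-time encoding and decoding.
\end{enumerate}

\subsection{Bounded Computation vs Bounded Information}

In the \emph{computationally bounded model} of Lipton \cite{Lipton} and Guruswami and Smith \cite{GS}, a small circuit reads the codeword and outputs the error. For $p<1/4$, Shaltiel and Silbak gave efficient stochastic codes of rate approaching $1-H(p)$, first by a Monte Carlo construction \cite{SS22} and then explicitly under a hardness assumption \cite{SS24}. For $p>1/4$ no positive rate is possible \cite{GS}.

In the \emph{partially oblivious model} of Langberg \cite{Langberg}, the adversary has unlimited computing power but sees only $rn$ bits $f(\bm x)$ about the codeword $\bm x$, for a function $f$ of its choice. At $r=0$ the capacity is $1-H(p)$ \cite{CN}. Langberg showed that $1-H(p)-r$ is achievable for $r<(1-H(p))/3$. Whether this loss is necessary was left open, and \cite{RWL} records the capacity as an open problem. Myopic \cite{DJL} and bit-reading \cite{Wang} adversaries are variants with special observation processes.

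The model of \cite{RWL} combines the two ideas. The function $f$ must have a circuit of size $cn^s$, while the choice of the error from $f(\bm x)$ is unrestricted. The main theorem of \cite{RWL} gives Properties 1 and 2 for every $p<1/2$ and $r<1-H(p)$. Its codes are random tables of exponential size.

\subsection{This Work}

We answer two questions that this leaves. The first is whether Property 3 holds. Theorem~\ref{thm:eff} shows that it does, in the full parameter range of \cite{RWL} and against a larger class of adversaries. The usual route to efficient codes hides a short key from the channel by making the codeword pseudorandom \cite{GS}. That is not enough here, since the observation is much longer than the key and is processed without any computational limit. Our codes hide the key statistically.

The second question is how much the bound on $f$ is worth. Theorem~\ref{thm:cap} shows that without it the capacity is exactly $1-H(p)-r$, for every $p$ and all small $r$. In \cite{RWL}, a strict loss is argued for some values of $p$ and $r$, with no matching bounds.

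Section~\ref{sec:model} states the model and the results. Section~\ref{sec:overview} gives the code, the tools we quote, and an overview of both proofs. Sections~\ref{sec:eff} and~\ref{sec:cap} contain the proofs.

\section{Channel Model \& Results}\label{sec:model}

\subsection{Notation}
Logarithms are base 2, $H$ is the binary entropy function, $d(\cdot,\cdot)$ is Hamming distance, and $\mathcal B_t(\bm z)$ is the Hamming ball of radius $t$ about $\bm z$. The density of $A\subseteq\bits^n$ is $\mu(A)=|A|2^{-n}$. We write $H_\infty$ for min-entropy, and ``close'' refers to total variation distance. All statements are for large enough $n$.

\subsection{Channel Model}

\textbf{Alice's Encoding:} Alice maps a uniformly distributed message $m_0$ to a codeword $\bm x\in\bits^n$. The map is deterministic unless stated otherwise. She shares no secret with Bob.

\textbf{Bob's Decoding:} Bob receives $\bm y=\bm x\oplus\bm e$ and outputs $\Dec(\bm y)$. The error probability is $\PP(\Dec(\bm y)\ne m_0)$.

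\textbf{Adversary:} The adversary knows the code. It fixes a function $f:\bits^n\to\bits^{\lfloor rn\rfloor}$ and chooses $\bm e\in\mathcal B_{pn}(\bm 0)$ as an arbitrary function of $f(\bm x)$. It is \emph{$\CKT(r,cn^s)$-oblivious} if $f$ has a circuit of size $cn^s$. Randomized adversaries are mixtures of deterministic ones, so we need not consider them.

\subsection{Adversary's Computational Bound}

Our codes tolerate more. An \emph{oracle circuit} is a Boolean circuit that may also have gates for a fixed PSPACE-complete language, and its size is its number of wires. Every polynomial-space computation has oracle circuits of polynomial size. This includes computations that evaluate other oracle circuits given in their input.

\begin{definition}
A \emph{$(p,q,r,S)$-adversary} is a partition of $\bits^n$ into at most $2^{rn}$ \emph{cells}, with a map $g_A:A\to\mathcal B_{pn}(\bm 0)$ and a vector $\bm v_A$ for each cell $A$. We require that $d(g_A(\bm x),\bm v_A)\le qn$ on $A$, and that $g_A$ and membership in $A$ have oracle circuits of size $S$. The error on input $\bm x\in A$ is $g_A(\bm x)$.
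\end{definition}

The way the circuits and $\bm v_A$ depend on the cell is unrestricted. Three cases are of interest.
\begin{itemize}
\item With $q=0$ and cells $f^{-1}(\bm\psi)$, we obtain the $\CKT(r,cn^s)$-oblivious adversaries.
\item With $r=0$ and $q=p$, we obtain the polynomial-size channels of \cite{GS}.
\item An unbounded party may adaptively choose $rn$ small Boolean circuits, learn their values on $\bm x$, and then choose a circuit $g_A$. The cells are the transcripts.
\end{itemize}

Call a Boolean function of $m$ bits \emph{$\beta$-hard} if it has no oracle circuit of size less than $2^{\beta m}$. The explicit version of our construction uses the following assumption, of the kind studied in \cite{IW,KvM}.

\begin{assumption}\label{as:hard}
For some $\beta>0$, some language in $\mathrm{DTIME}(2^{O(m)})$ is $\beta$-hard at all large input lengths $m$.
\end{assumption}

\subsection{Capacity}
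As in \cite{RWL}, $C(p,r,c,s)$ is the supremum of the rates at which the error probability can be made to vanish against all $\CKT(r,cn^s)$-oblivious adversaries. The capacity with unrestricted $f$ is $C(p,r,\infty,\infty)$.

\subsection{Main Results}

\begin{theorem}\label{thm:eff}
Let $p>0$ and $q,r\ge0$ satisfy $p+q<1/2$ and $r<1-H(p+q)$. Let $R<1-H(p)$ and $s\ge1$. There is a randomized $\poly(n)$-time algorithm that outputs encoding and decoding circuits for a deterministic code of length $n$ and rate at least $R$. With probability at least $1-2^{-n}$, this code has error probability at most $n^{-s}$ against every $(p,q,r,n^s)$-adversary.

Under Assumption~\ref{as:hard}, a deterministic $\poly(n)$-time algorithm outputs such a code.
\end{theorem}

The adversary may depend on the coins of the algorithm. Taking $q=0$ gives efficient codes for all $p<1/2$ and $r<1-H(p)$, which is the whole range of \cite{RWL}. Taking $q=p$ gives all $p<1/4$ and $r<1-H(2p)$. At $r=0$ this is the setting of \cite{SS22,SS24}. There our encoder is deterministic, but \cite{SS24} handles worst-case messages and needs a weaker assumption. The point of Theorem~\ref{thm:eff} is the case $r>0$.

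\begin{theorem}\label{thm:cap}
For every $p\in(0,1/2)$ there is $r_0(p)>0$ such that
\[
C(p,r,\infty,\infty)=1-H(p)-r\qquad\text{for } 0\le r\le r_0(p).
\]
For $0<r\le r_0(p)$ and any larger rate, the adversary can force error probability $1/2-o(1)$, even if Alice uses private randomness.
\end{theorem}

By monotonicity in $r$, it follows that $C(p,r,\infty,\infty)<C(p,r,c,s)$ for all $p$ and all $0<r<1-H(p)$. Theorem~\ref{thm:cap} does not determine the capacity for large $r$. For $r\ge H(p)$ the observation can name the error vector, and the question becomes the unsolved one of the Hamming model.

\section{Proof Outline, Overview of Proof Technique}\label{sec:overview}

\subsection{Achievability Scheme}

\textbf{Setup:} The hypotheses of Theorem~\ref{thm:eff} survive a slight increase of $p,q,r,R$, so we take these to be rational. Choose rationals $p_1\in(p,1/2)$ and $r_1,r_2,R_1$ with
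\begin{gather*}
r<r_1<r_2<R_1,\qquad R<R_1<1-H(p_1),\\
\beta_0:=1-H(p+q)-r_1>0.
\end{gather*}
Fix a positive rational $\gamma\le(R_1-r_2)\beta_0/4$. Put $\delta=n^{-s}/8$, $b=\lceil C\log n\rceil$ and $\ell=\lceil R_1b\rceil$, where $C$ is a large constant. We assume that $b$ divides $n$, and put $N=n/b$ and $k=\ell N$. Other lengths are reached by appending fewer than $b$ zeros, which is absorbed by the slack above and by replacing $s$ with $s+1$.

\textbf{Tree Codes:} A \emph{key} is a pair $\kappa=(\pi,h)$. The permutation $\pi$ of $[n]$ splits the coordinates into $N$ ordered blocks of size $b$. The function $h$ gives a label in $\bits^b$ to each \emph{node} $(w_1,\dots,w_j)\in(\bits^\ell)^j$, $1\le j\le N$. For $w=(w_1,\dots,w_N)\in\bits^k$, the word $X_\kappa(w)$ carries $h(w_1,\dots,w_j)$ on block $j$.

In a \emph{random key}, $\pi$ is uniform and $h$ is independent of $\pi$, with $n^2$-wise independent uniform labels. We take $h$ to be a truncated random polynomial over a binary field. A random key can be sampled from $\poly(n)$ bits, up to error $2^{-n}$.

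The decoder $\Dec_\kappa(\bm y)$ finds $w_1,w_2,\dots$ in turn. At step $j$ it looks for the unique $w_j$ whose label is within distance $p_1b$ of block $j$ of $\bm y$. At the end it checks that $d(X_\kappa(w),\bm y)\le pn$. If a step or the check fails, it rejects. Its running time is $2^\ell\poly(n)=\poly(n)$.

\textbf{Encoder Construction:} We will construct a public list $\kappa_1,\dots,\kappa_T$ of $T=\poly(n)$ keys, and public \emph{tag functions} $F_i:\bits^{k-\tau}\to\bits^\tau$ with $\tau=\lceil\log(T/\delta)\rceil$. A message is a pair $(i,m)\in[T]\times\bits^{k-\tau}$, and its codeword is
\[
\bm x=X_{\kappa_i}\big(m,F_i(m)\big).
\]
Since $\tau=O(\log n)$, the rate is at least $R$.

\textbf{Decoder Construction:} Bob runs $\Dec_{\kappa_{i'}}(\bm y)$ for every $i'\in[T]$. Index $i'$ \emph{accepts} if the result has the form $(m',F_{i'}(m'))$. If exactly one index accepts, Bob outputs $(i',m')$.

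\subsection{Preliminaries}

We quote four tools. The first is the Impagliazzo--Wigderson generator, which relativizes.

\begin{lemma}[\cite{IW,KvM}]\label{lem:prg}
For each $\beta>0$ there are integers $c_0,c_1$ and a deterministic $\poly(S)$-time algorithm as follows. Given a large power of two $S$ and the truth table of a $\beta$-hard function of $c_0\log S$ bits, it lists $S^{c_1}$ strings in $\bits^S$. Every oracle circuit of size $S$ accepts a fraction of the list that is within $1/S$ of its acceptance probability on a uniform string.
\end{lemma}

The second is a strong correlation breaker with advice, introduced in \cite{CGL}. The form below is a special case of \cite[Def.~2.19 and Thm.~2.25]{LZ}, which is due to \cite{Li}.

\begin{lemma}\label{lem:cb}
For all $n,K,a,\epsilon$ there is an explicit function $\CB:\bits^n\times\bits^d\times\bits^a\to\bits$, with $d$ and an entropy threshold $k_0$ both at most $\poly(K,a,\log(n/\epsilon))$, as follows. Let $(V,V^1,\dots,V^K)$ be independent of $(Y,Y^1,\dots,Y^K)$, with $H_\infty(V)\ge k_0$ and $Y$ uniform. Let $\alpha^1,\dots,\alpha^K$ be fixed strings different from $\alpha$. Then $\CB(V,Y,\alpha)$ is $\epsilon$-close to a uniform bit independent of $Y$, all $Y^l$, and all $\CB(V^l,Y^l,\alpha^l)$.
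\end{lemma}

\begin{lemma}[\cite{CZ}]\label{lem:res}
For each $\eta>0$ and all large $J$ there is an explicit monotone function $\Res:\bits^J\to\bits$, with a depth-4 circuit of size $\poly(J)$ and mean $1/2\pm J^{-\Omega(1)}$, as follows. For any set of $J'$ inputs, a uniform assignment to the other inputs leaves $\Res$ undetermined with probability at most $J'/J^{1-\eta}$.
\end{lemma}

\begin{lemma}[\cite{AGM,Braverman}]\label{lem:kwise}
(a) If every $K$ of $M$ random bits are $\epsilon$-close to uniform, then the bits are $2M^K\epsilon$-close to a $K$-wise independent distribution. (b) Circuits of constant depth $D$ and size $M$ are $\epsilon$-fooled by $(\log(M/\epsilon))^{O(D^2)}$-wise independence.
\end{lemma}

We also use Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, and a form of the sampling lemma of Nisan and Zuckerman \cite{NZ} and Vadhan \cite{Vadhan}. For $A\subseteq\bits^n$, $S\subseteq[n]$ and $U$ uniform on $\bits^n$, let
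\[
\rho_S(\bm x)=\PP(U\in A\mid U_S=\bm x_S)/\mu(A).
\]

\begin{lemma}\label{lem:samp}
There is $c_2=c_2(r_1,r_2)>0$ as follows. If $\mu(A)\ge2^{-r_1n}$, $X$ is uniform on $A$, and $S$ is an independent uniform $t$-subset of $[n]$, then $\PP(\rho_S(X)>2^{r_2t})\le3\cdot2^{-c_2t}$.
\end{lemma}
The proof is in the Appendix.

\subsection{Overview of the Proofs}

\textbf{Theorem~\ref{thm:eff}:} A cell has about $rn$ bits of information about the codeword. By Lemma~\ref{lem:samp}, a random permutation spreads this information so that each prefix of the tree carries it at a rate below the branching rate $R_1$. Hence nearly every key puts its fair share of codewords in the cell, and the cell says almost nothing about the key. The errors are then spread evenly over the blocks, so the true key decodes. Whether a key behaves well on a given cell can be decided in polynomial space, so Lemma~\ref{lem:prg} supplies a short list of keys.

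Wrong keys are harder to handle, because the adversary may aim at any one of them. We show that the codewords in a cell do not concentrate in any ball of radius $(p+q)n$. A false decoding therefore has high entropy. The tag functions turn this entropy into a tag that is nearly independent of the true one.

\textbf{Theorem~\ref{thm:cap}:} With $rn$ bits, the observer can select among $2^{rn}$ random error vectors. It is therefore enough to show that a random error defeats any code of rate $1-H(p)-r$ with probability $2^{-rn-o(n)}$, as it does a random code. We pass to a list of small rate around a random center. A moment inequality shows that the list has as many confusable pairs as a random one. A Plotkin-type argument shows that these pairs are confused at mostly different received words.

\textbf{Prior work:} Tree codes go back to Wozencraft \cite{Wozencraft}, the scrambling of errors to Lipton \cite{Lipton}, and short lists of keys to Ahlswede \cite{Ahlswede}. Our fair-share estimate is a soft-covering argument in the sense of \cite{HV}. Tags derived from hard functions are used in \cite{SS24}, and non-malleable extractors for samplable sources appear in \cite{BDL}. Our tags follow the recipe of Chattopadhyay and Zuckerman \cite{CZ}, with a hard function in place of their second source. Oh and Shaltiel \cite{OS} introduced that substitution for ordinary extractors.

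In the converse, the reduction to a list is that of Elias and Bassalygo \cite{Bassalygo}, and the moment inequality is Sidelnikov's \cite{Sidelnikov}. Barg and McGregor \cite{BM} and Burnashev \cite{Burnashev} derive error probabilities from distance distributions, to show that the random coding exponent of the binary symmetric channel is tight below the critical rate. Their bounds average over the error weight, whereas our adversary may never exceed $pn$.

\section{Proof of Theorem~\ref{thm:eff}}\label{sec:eff}

We use Lemma~\ref{lem:prg} twice, each time with a hard truth table of size $\poly(n)$. Under Assumption~\ref{as:hard}, these tables are computed in polynomial time. Otherwise we draw them at random. There are $2^{O(m2^{m/2})}$ oracle circuits of size $2^{m/2}$, so a random function of $m\ge4\log n$ bits is $1/2$-hard with probability at least $1-2^{-n-1}$. Both parts of the theorem thus follow once we construct the code deterministically from the two tables.

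\subsection{Good Keys}

Fix a cell $A$ with error map $g$. Call $A$ \emph{large} if $\alpha:=\mu(A)\ge2^{-r_1n}$. Put $Q=\alpha2^k$, and note that $Q\ge2^{\gamma n}$ for a large cell. Let $S_j$ be the union of the first $j$ blocks of $\pi$, and define
\[
A_\pi=\{\bm x\in A:\ \rho_{S_j}(\bm x)\le2^{r_2bj}\text{ for }1\le j\le N\}.
\]
Let $G_\kappa$ be the set of $w$ for which $\bm x=X_\kappa(w)$ lies in $A_\pi$ and $\Dec_\kappa(\bm x\oplus g(\bm x))=w$.

\begin{definition}
A key $\kappa$ is \emph{good for $A$} if
\begin{enumerate}
\item[(i)] $|G_\kappa|\ge(1-\delta)Q$, and
\item[(ii)] each ball of radius $(p+q)n$ contains $X_\kappa(w)$ for at most $2^{-\gamma n}Q$ elements $w\in G_\kappa$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
If $C$ is large enough, a random key is good for any given large cell with probability at least $1-\delta/2$.
\end{lemma}

\begin{proof}
Below, $\epsilon_n$ denotes quantities of size $O(n2^{-c'b})$, where $c'>0$ does not depend on $C$. Lemma~\ref{lem:samp}, summed over $j$, gives
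\begin{equation}\label{eq:trunc}
\EE_\pi\,\mu(A\setminus A_\pi)\le\alpha\epsilon_n .
\end{equation}

\emph{Fair share.} Fix $\pi$ and let $Z$ count the $w$ with $X_\kappa(w)\in A_\pi$. Each $X_\kappa(w)$ is uniform, so $\EE Z=2^k\mu(A_\pi)$. Suppose that the longest common prefix of $w$ and $w'$ has $j$ blocks. If $j=0$, their words are independent. If $j\ge1$, their words agree on $S_j$ and are independent elsewhere. By the definition of $A_\pi$, both then lie in $A_\pi$ with probability at most $\alpha^22^{r_2bj}$. There are at most $2^{2k-\ell j}$ such pairs, so
\begin{equation}\label{eq:var}
\mathrm{Var}\,Z\le Q^2\sum_{j\ge1}2^{-(R_1-r_2)bj}\le Q^2\epsilon_n .
\end{equation}

\emph{Decoding.} Fix $w$. The word $X_\kappa(w)$ is independent of $\pi$. Given $X_\kappa(w)=\bm x\in A$, the error $g(\bm x)$ is fixed. A given block then contains more than $p_1b$ errors with probability at most $e^{-2(p_1-p)^2b}$. Given $\bm x$ and $\pi$, the label of each sibling of a node on the path of $w$ is uniform. It is within $p_1b$ of the received block with probability at most $2^{-(1-H(p_1))b}$. We sum over the $N$ blocks and the fewer than $2^{R_1b+1}$ siblings in each. The expected number of $w$ with $X_\kappa(w)\in A$ that are not decoded correctly is thus at most $Q\epsilon_n$.

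Apply Markov's inequality to this count and to \eqref{eq:trunc}, and Chebyshev's inequality to \eqref{eq:var}. Condition (i) fails with probability $O(\epsilon_n/\delta^2)$, which is at most $\delta/4$ for large $C$.

\emph{Spread.} Fix $\pi$ and a ball $D$ of radius $(p+q)n$, so that $\mu(D)\le\alpha2^{-\beta_0n}$. Let $Z_D$ count the $w$ with $X_\kappa(w)\in A_\pi\cap D$, and let $L=\lceil2/\gamma\rceil$. Expand $\EE Z_D^L$ over $L$-tuples of paths and reveal the paths one at a time. They involve at most $LN\le n^2$ nodes, so their labels are independent.

Suppose that the earlier words all lie in $A_\pi\cap D$. Consider the next paths whose longest prefix in common with an earlier path has $j$ blocks. There are at most $L2^{k-\ell j}$ of them. Each lands in $A_\pi\cap D$ with conditional probability at most
\[
\min\{\alpha2^{r_2bj},\ 2^{bj}\mu(D)\}.
\]
The first bound holds because the shared prefix belongs to a word of $A_\pi$, or is empty. So each path contributes a factor of at most
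\[
LQ\sum_{j=0}^N\min\{2^{-(R_1-r_2)bj},2^{bj-\beta_0n}\}\le L(N+1)Q2^{-2\gamma n},
\]
where we used the first term if $bj\ge\beta_0n/2$ and the second otherwise. Markov's inequality gives
\[
\PP(Z_D>2^{-\gamma n}Q)\le(L(N+1))^L2^{-2n}.
\]
A union bound over the $2^n$ balls shows that (ii) fails with exponentially small probability.
\end{proof}

Given the circuits for $A$ and $g$, goodness of a key can be decided in polynomial space by exhaustive counting. It is therefore decided by an oracle circuit of a fixed polynomial size, applied to the bits from which the key is sampled. Apply Lemma~\ref{lem:prg} with $S=\poly(n)$ exceeding both this size and $1/\delta$. We obtain keys $\kappa_1,\dots,\kappa_T$, independent of the adversary, such that
\begin{equation}\label{eq:list}
\text{each large cell has at least $(1-2\delta)T$ good keys.}
\end{equation}
This fixes $T$ and $\tau$.

\subsection{Tag Functions}

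\begin{lemma}\label{lem:tag}
For every polynomial $S_0(n)$, a hard truth table of polynomial size yields polynomial-time functions $F_1,\dots,F_T$ with the following property. Let $M$ be uniform on a set $\mathcal M\subseteq\bits^{k-\tau}$, and let $\varphi:\mathcal M\to\bits^{k-\tau}$. Suppose that $\mathcal M$ and $\varphi$ have oracle circuits of size $S_0$, and that $H_\infty(\varphi(M))\ge\gamma n/2$. Then for all $i\ne i'$ and all $t,t'\in\bits^\tau$,
\[
\PP\big(F_i(M)=t,\ F_{i'}(\varphi(M))=t'\big)=(1\pm\delta)2^{-2\tau}.
\]
\end{lemma}

\begin{proof}
Put $a=\lceil\log^2n\rceil$, $K=\lceil\log^{c_3}n\rceil$ and $\epsilon=2^{-8(a+1)K}$, where $c_3$ is a large absolute constant. Take $\CB$ from Lemma~\ref{lem:cb}, padding its first argument with zeros. Its entropy threshold is polylogarithmic in $n$. Both $M$ and $\varphi(M)$ exceed it, since $H_\infty(M)\ge H_\infty(\varphi(M))$.

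Call a seed $y$ \emph{bad} if there are $V,V^1,\dots,V^K\in\{M,\varphi(M)\}$, strings $\alpha$ and $\alpha^1,\dots,\alpha^K\ne\alpha$, and seeds $y^1,\dots,y^K$, such that $\CB(V,y,\alpha)$ is not $\sqrt\epsilon$-close to a uniform bit independent of the bits $\CB(V^l,y^l,\alpha^l)$.

Fix the choice of sources and advice strings. Let each $Y^l$ be a function of $Y$, selecting a witnessing tuple of seeds when there is one. By Lemma~\ref{lem:cb} and Markov's inequality, at most a $\sqrt\epsilon$ fraction of seeds are bad for this choice. There are at most $2^{(a+1)(K+1)}$ choices, so the fraction of bad seeds is $n^{-\omega(1)}$.

Badness can be decided in polynomial space from the circuits for $\mathcal M$ and $\varphi$. Apply Lemma~\ref{lem:prg} with $S$ about a large constant power of $n$. This gives seeds $y_1,\dots,y_J$, with $J=S^{c_1}$, of which at most $2J^{1-1/c_1}$ are bad. Take $\Res$ from Lemma~\ref{lem:res} with $\eta=1/(2c_1)$. Define bit $u\in[\tau]$ of $F_i(m)$ as
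\[
\Res\Big(\big(\CB(m,y_j,(i,u,j))\big)_{j\in[J]}\Big).
\]
The advice $(i,u,j)$ has $O(\log n)\le a$ bits.

The pair $(F_i(M),F_{i'}(\varphi(M)))$ is obtained by applying $\Res$ to $2\tau$ groups of $J$ bits. All these bits have distinct advice, because $i\ne i'$. Call a bit good if its seed is not bad. By a hybrid argument, any $K$ good bits are $K\sqrt\epsilon$-close to uniform. There are at most $2^a$ good bits. By Lemma~\ref{lem:kwise}(a), they are $n^{-\omega(1)}$-close to a $K$-wise independent distribution.

Fix $(t,t')$. Let $\mathcal E$ be the event that in every group, $\Res$ has the prescribed value both when the other bits are all set to 0 and when they are all set to 1. By monotonicity, $\mathcal E$ forces the output $(t,t')$. For uniform good bits the groups are independent, and Lemma~\ref{lem:res} gives
\[
\PP(\mathcal E)\ge2^{-2\tau}-2\tau\big(J^{-\Omega(1)}+2J^{-1/(2c_1)}\big).
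\]
The event $\mathcal E$ has a circuit of size $\poly(n)$ and of depth at most an absolute constant. By Lemma~\ref{lem:kwise}(b), passing to $K$-wise independence costs at most $1/J$.

So each value $(t,t')$ has probability at least $2^{-2\tau}-J^{-c_4}$, where $c_4>0$ depends only on $c_1$. As the probabilities sum to one, each is also at most $2^{-2\tau}+2^{2\tau}J^{-c_4}$. Choose $S$ so that $J^{-c_4}\le\delta2^{-4\tau}$.
\end{proof}

Taking $\varphi$ to be the identity and summing over $t'$ gives
\begin{equation}\label{eq:single}
\PP(F_i(M)=t)\ge(1-\delta)2^{-\tau}\quad\text{if }|\mathcal M|\ge2^{\gamma n/2}.
\end{equation}

\subsection{Probability of Error}

Fix an adversary, a large cell $A$ with map $g$ and vector $\bm v$, and an index $i$ whose key is good for $A$. Write $G=G_{\kappa_i}$ and $\Theta=2^{-\gamma n/2}Q$. Then $\Theta\ge2^{\gamma n/2}$, and $\Theta/|G|$ is exponentially small. For $(m,t)\in G$, let $\bm x(m,t)=X_{\kappa_i}(m,t)$, and let $\bm y(m,t)=\bm x(m,t)\oplus g(\bm x(m,t))$. Define
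\[
\mathcal M_t=\{m:(m,t)\in G\}.
\]
For $i'\ne i$, let $\mathcal M_{t,i',t'}$ be the set of $m\in\mathcal M_t$ such that $\Dec_{\kappa_{i'}}(\bm y(m,t))$ has the form $(m',t')$. On this set put $\varphi(m)=m'$.

These sets and maps can be computed in polynomial space from two keys and the circuits of the cell. They do not involve the tag functions. Hence they have oracle circuits of some fixed polynomial size $S_0$, and we use the tag functions that Lemma~\ref{lem:tag} gives for this $S_0$.

\textbf{True key:} Apply \eqref{eq:single} to each $\mathcal M_t$ of size at least $\Theta$. The number of $m$ with $(m,F_i(m))\in G$ is at least
\begin{equation}\label{eq:true}
(1-\delta)2^{-\tau}|G|-\Theta .
\end{equation}
For each such $m$, the codeword lies in $A$ and index $i$ accepts with the right value.

\textbf{Wrong keys:} Suppose that $m\in\mathcal M_{t,i',t'}$ and $\varphi(m)=m'$. The final check of $\Dec_{\kappa_{i'}}$ and the definition of $\bm v$ give
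\[
d\big(\bm x(m,t),\ X_{\kappa_{i'}}(m',t')\oplus\bm v\big)\le(p+q)n .
\]
By condition (ii), each $m'$ has at most $2^{-\gamma n}Q$ preimages. So if $|\mathcal M_{t,i',t'}|\ge\Theta$, then $H_\infty(\varphi(M))\ge\gamma n/2$, and Lemma~\ref{lem:tag} applies. Whatever its size, $\mathcal M_{t,i',t'}$ therefore has at most
\[
(1+\delta)2^{-2\tau}|\mathcal M_{t,i',t'}|+\Theta
\]
elements with $F_i(m)=t$ and $F_{i'}(\varphi(m))=t'$. For fixed $i'$, the sizes $|\mathcal M_{t,i',t'}|$ sum to at most $|G|$. Recall that $T2^{-\tau}\le\delta$. The number of $m$ with $(m,F_i(m))\in G$ for which a wrong index accepts is thus at most
\begin{equation}\label{eq:false}
2\delta2^{-\tau}|G|+T2^{2\tau}\Theta .
\end{equation}

Subtract \eqref{eq:false} from \eqref{eq:true}. At least $(1-4\delta)2^{-\tau}|G|\ge(1-5\delta)\alpha2^{k-\tau}$ messages $(i,m)$ have their codeword in $A$ and are decoded correctly.

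The cells are disjoint, and those that are not large have total density at most $2^{(r-r_1)n}$. Summing over the large cells and using \eqref{eq:list}, the fraction of messages decoded correctly is at least
\[
(1-5\delta)(1-2\delta)(1-2^{(r-r_1)n})\ge1-8\delta=1-n^{-s}.
\]
This proves Theorem~\ref{thm:eff}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:cap}}\label{sec:cap}

Achievability for $r<(1-H(p))/3$ is \cite[Theorem~1]{Langberg}, and the case $r=0$ is known \cite{CN}. The converse rests on the following statement, which involves no adversary.

\begin{lemma}\label{lem:overlap}
For each $p\in(0,1/2)$ there is $r_0>0$ such that the following holds for all $r\in(0,r_0]$. Let $\mathcal C\subseteq\bits^n$ have at least $2^{(1-H(p)-r)n}$ words. Let $\bm x$ be uniform on $\mathcal C$, and let $\bm e$ be an independent uniform vector of weight $\lfloor pn\rfloor$. Then $\bm x\oplus\bm e$ is within distance $pn$ of another word of $\mathcal C$ with probability at least $2^{-rn-o(n)}$.
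\end{lemma}

\subsection{Reduction to a List}

Let $a>0$ be small in terms of $p$. The constants in $O(\cdot)$ and $\Theta(\cdot)$ of powers of $a$ depend only on $p$. Put
\begin{gather*}
\bar p=p+a(1-2p),\qquad I=H(\bar p)-H(p)=\Theta(a),\\
\lambda=a^{3/2},\qquad r=I-\lambda .
\end{gather*}
As $a\downarrow0$, the value $r$ is positive, continuous and tends to zero. So all small $r$ arise in this way. Let
\[
k_1=\lfloor a(1-p)n\rfloor,\quad k_0=\lfloor apn\rfloor,\quad w=\lfloor pn\rfloor+k_1-k_0,
\]
so that $w=\bar pn+O(1)$.

Identify words with subsets of $[n]$. A \emph{probe} of a $w$-set $u$ is a uniformly random set $B$ with $k_1$ elements inside $u$ and $k_0$ outside. Say that $B$ \emph{hits} a $w$-set $u'$ if $|B\cap u'|\ge k_1$. This is equivalent to $d(B,u')\le\lfloor pn\rfloor$. Note that $d(B,u)=\lfloor pn\rfloor$.

\begin{lemma}\label{lem:local}
Let $\mathcal L$ be a family of $M=2^{\lambda n+o(n)}$ sets of size $w$. A probe of a uniform member of $\mathcal L$ hits another member with probability at least $2^{-rn-o(n)}$.
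\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:overlap} from Lemma~\ref{lem:local}]
Let $u$ be a uniform $w$-set independent of $\bm x$, and let $B$ be a probe of $u$. Then $u\oplus B$ is uniform of weight $\lfloor pn\rfloor$, so we may take it as $\bm e$. Put $\bm z=\bm x\oplus u$. Given $\bm z$, the set $u$ is uniform on the family $\mathcal L_{\bm z}$ of all $w$-sets in $\mathcal C\oplus\bm z$. If $B$ hits another member $\bm x'\oplus\bm z$, then $\bm x\oplus\bm e=\bm z\oplus B$ is within $pn$ of $\bm x'$.

Since $|\mathcal C|\binom nw2^{-n}\ge2^{\lambda n-o(n)}$, we can choose an integer $M_0=2^{\lambda n-o(n)}$ with
\[
\PP(|\mathcal L_{\bm z}|<M_0)\le\frac{2^nM_0}{|\mathcal C|\binom nw}\le\frac12 .
\]
When $|\mathcal L_{\bm z}|\ge M_0$, split $\mathcal L_{\bm z}$ into parts of size between $M_0$ and $2M_0$, and apply Lemma~\ref{lem:local} to each part.
\end{proof}

\subsection{Pairwise Hitting Probabilities}

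For a $w$-set $u$, let $\xi_u=\bm1_u-(w/n)\bm1$. Define $\theta(u,u')=\langle\xi_u,\xi_{u'}\rangle/n$, so that $|\theta|\le1$. The pair $(u,u')$ cuts $[n]$ into four regions. Up to $O(1/n)$, their relative sizes are
\[
n_{11}=\bar p^2+\theta,\quad n_{10}=n_{01}=\bar p(1-\bar p)-\theta,
\]
and $n_{00}=(1-\bar p)^2+\theta$. A probe of $u$ hits $u'$ if its intersections with these regions have relative sizes
\[
(j_{11},j_{10},j_{01},j_{00})=(a(1-p)-j,\ j,\ j,\ ap-j).
\]
Here we round $jn$ down and fill the other two regions to make up $k_1$ and $k_0$. This event has probability $2^{n\Phi(\theta,j)+o(n)}$, where
\[
\Phi=\sum_c n_cH\Big(\frac{j_c}{n_c}\Big)-\bar pH\Big(\frac{a(1-p)}{\bar p}\Big)-(1-\bar p)H\Big(\frac{ap}{1-\bar p}\Big).
\]
The function $\Phi$ is jointly concave in $(\theta,j)$, as a sum of perspectives of $H$. Put $j^*=ap(1-p)$ and $F(\theta)=\Phi(\theta,j^*)$. Let $E_{u,u'}$ be the event above with $j=j^*$.

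\begin{claim}\label{cl:star}
Let $\theta^*=a(1-a)(1-2p)^2$. There is $J=O(a^2)$ such that $F(\theta^*)=J-I$, and such that two independent uniform $w$-sets have $\theta=\theta^*+O(1/n)$ with probability $2^{-Jn+o(n)}$.
\end{claim}
\begin{proof}
Let $W$ be a Bernoulli$(a)$ bit, and let $U,U'$ be obtained from it by independent flips with probability $p$. They have mean $\bar p$ and covariance $\theta^*$. The numbers $j_c$ for $j=j^*$ are the probabilities $\PP(W=1,(U,U')=c)$. Put $J=I(U;U')$, which is $O(a^2)$ because the covariance is $O(a)$. Then
\[
F(\theta^*)=-I(W;U'\mid U)=H(p)-H(U'\mid U)=J-I.
\]
The second statement is the usual count of a joint type.
\end{proof}

\begin{claim}\label{cl:tangent}
There are $\theta_0,\nu_0>0$, depending only on $p$, as follows. For small $a$ and $0\le\theta\le\theta_0$, all four regions have relative size at least $\nu_0$. Moreover $F(0)\ge-I-O(a^2)$, and for some $\Delta=\Theta(a^2)$,
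\begin{equation}\label{eq:tangent}
2^{nF(\theta)}\ge2^{n(J-I)}(\theta/\theta^*)^{\Delta n}\qquad(0<\theta\le\theta_0).
\end{equation}
\end{claim}
\begin{proof}
The first statement holds for small $\theta_0$. Differentiation gives
\[
F'(\theta)=\log\frac{(1-j^*/n_{10})^2}{(1-j_{11}/n_{11})(1-j_{00}/n_{00})}=a\,\phi(\theta,a).
\]
The function $\phi$ is smooth near $(0,0)$, and
\[
\phi(0,0)=\frac1{\ln2}\Big(\frac{1-p}p-\frac p{1-p}\Big)^2>0 .
\]
So for small $\theta_0$ and $a$, we have $F'=\Theta(a)$ on $[0,\theta_0]$, and $\theta F'(\theta)$ is increasing there. The bound on $F(0)$ follows from Claim~\ref{cl:star}. Put $\Delta=\theta^*F'(\theta^*)\ln2$. Then $F(\theta)-\Delta\log\theta$ has its minimum on $(0,\theta_0]$ at $\theta^*$, which is \eqref{eq:tangent}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}

Put $\theta_1=\min\{\theta_0,\nu_0(1-2p)^2/8\}$. Call two distinct sets \emph{close} if $\theta>\theta_1$.

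\textbf{Close pairs:} For a close pair write $\theta=(1-\sigma)\bar p(1-\bar p)$, so that $\sigma\le1-4\theta_1$. We have $\Phi(\bar p(1-\bar p),0)=0$. By concavity, for small $a$,
\[
\Phi(\theta,\sigma j^*)\ge\sigma F(0)\ge-I+4\theta_1I-O(a^2)\ge-r .
\]
So a probe of either set hits the other with probability at least $2^{-rn-o(n)}$. Take a maximal matching of close pairs in $\mathcal L$. If it covers half of $\mathcal L$, we are done. Otherwise we restrict to the unmatched sets, losing a factor of at most two. We may therefore assume that $\mathcal L$ has no close pair.

\textbf{Few sets are hit at once:} Fix distinct $u,u'\in\mathcal L$ with $\theta(u,u')>0$, and condition on $E_{u,u'}$. Let $\nu_i$ be the conditional probability that $i\in B$. Then $\nu_i\le a/\nu_0$ and $\sum_i\nu_i=k_0+k_1\le an$. Hence $\|\nu\|^2\le a^2n/\nu_0$.

Put $\eta=(1-2p)/4$. Call $u''\in\mathcal L$ \emph{likely} if the conditional mean of $|B\cap u''|$ is at least $k_1-\eta an$. For a likely set and small $a$,
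\[
\langle\nu,\xi_{u''}\rangle\ge(1-p-\bar p-\eta)an-O(1)\ge(1-2p)an/2 .
\]
Suppose that there are $K$ likely sets, and let $\bar\xi$ be the average of their vectors. By the Cauchy--Schwarz inequality, $\|\bar\xi\|^2\ge\nu_0(1-2p)^2n/4\ge2\theta_1n$. As no pair is close, $\|\bar\xi\|^2\le(1/K+\theta_1)n$. Thus $K\le1/\theta_1$.

Given $E_{u,u'}$, the probe consists of independent samples without replacement from the four regions. By Hoeffding's inequality, a set that is not likely is hit with probability at most $e^{-2\eta^2an}$. There are $2^{a^{3/2}n+o(n)}$ sets, so for small $a$ none of these is hit, with probability at least $1/2$. In that case at most $1/\theta_1$ sets are hit. Summing over $u'$ then counts each probe at most $1/\theta_1$ times, and so for each $u$,
\begin{equation}\label{eq:union}
\PP(B\text{ hits another set})\ge\frac{\theta_1}2\sum_{u'\ne u:\ \theta>0}\PP(E_{u,u'}).
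\end{equation}

\textbf{Many pairs are correlated:} For every integer $D\ge1$,
\begin{equation}\label{eq:sid}
\sum_{u,u'\in\mathcal L}\theta(u,u')^D=n^{-D}\Big\|\sum_{u\in\mathcal L}\xi_u^{\otimes D}\Big\|^2\ge M^2\,\EE\,\theta^D,
\end{equation}
where the expectation is over two independent uniform $w$-sets. Indeed, averaging over the permutations of $[n]$ is an orthogonal projection. It maps every $\xi_u^{\otimes D}$ to the same tensor, whose squared norm is $n^D\,\EE\,\theta^D$.

Let $D$ be the least odd integer that is at least $\Delta n$. The left side of \eqref{eq:sid} is nonnegative, so its positive terms outweigh its negative ones. Using this, then \eqref{eq:sid} for the even exponent $D+1$, and then Claim~\ref{cl:star}, we get
\[
2\sum_{\theta>0}\theta^D\ge\sum|\theta|^D\ge\sum\theta^{D+1}\ge M^2(\theta^*)^D2^{-Jn-o(n)} .
\]
The terms with $u=u'$ contribute at most $M$ to the first sum. They are negligible, because
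\[
M(\theta^*)^D2^{-Jn}=2^{n(a^{3/2}-O(a^2\log(1/a)))+o(n)}
\]
grows exponentially when $a$ is small. Replacing $\Delta n$ by $D$ in \eqref{eq:tangent} costs a factor of at most $(\theta^*)^{-2}$. Therefore
\begin{align*}
\frac1M\sum_{u\ne u':\,\theta>0}\PP(E_{u,u'})
&\ge\frac{2^{n(J-I)-o(n)}}{M(\theta^*)^D}\sum_{u\ne u':\,\theta>0}\theta^D\\
&\ge M2^{-In-o(n)}=2^{-rn-o(n)} .
\end{align*}
With \eqref{eq:union}, this proves Lemma~\ref{lem:local}.\hfill$\blacksquare$

\subsection{The Attack}

Shrink $r_0$ so that $r_0<(1-H(p))/3$. Let $0<r\le r_0$, and consider codes of rate $R>1-H(p)-r$, where we may assume $R\le1$. Choose $0<r'<r''<r$ with $R>1-H(p)-r'$. Write $\mathcal B=\mathcal B_{pn}(\bm0)$.

Call a message $m$ \emph{safe} if there is a word $\bm x_m$ such that $\Dec(\bm x_m\oplus\bm e)\ne m$ for less than a $2^{-r''n}$ fraction of $\bm e\in\mathcal B$. The words $\bm x_m$ of distinct safe messages are distinct.

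Suppose that there are at least $2^{(1-H(p)-r')n}$ safe messages. Vectors of weight $\lfloor pn\rfloor$ make up at least a $1/(n+1)$ fraction of $\mathcal B$. So by Lemma~\ref{lem:overlap}, for a $2^{-r'n-o(n)}$ fraction of the pairs $(m,\bm e)$ with $m$ safe, the word $\bm x_m\oplus\bm e$ lies in at least two of the balls $\mathcal B_{pn}(\bm x_{m'})$. Among the pairs leading to any one such word, at least half are decoded wrongly. This contradicts safety, since $r'<r''$. Hence only an $o(1)$ fraction of the messages are safe.

Draw $2^{\lfloor rn\rfloor}$ independent uniform vectors from $\mathcal B$. For an unsafe $m$ and any word $\bm x$, the probability that all of them satisfy $\Dec(\bm x\oplus\bm e)=m$ is at most $\exp(-2^{(r-r'')n-1})$. By a union bound, we can fix a list that contains a defeating error for every such pair $(m,\bm x)$.

Let $\hat m(\bm x)$ be a most likely message given the transmitted word. If $\hat m(\bm x)$ is unsafe, let $f(\bm x)$ be the index of a listed $\bm e$ with $\Dec(\bm x\oplus\bm e)\ne\hat m(\bm x)$. Otherwise let $f(\bm x)$ be arbitrary. The adversary adds the error that $f(\bm x)$ names.

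If $\hat m(\bm x)$ is unsafe, Bob's output has posterior probability at most $1/2$. If it is safe, Bob succeeds with conditional probability at most $\PP(m_0=\hat m(\bm x)\mid\bm x)\le\PP(m_0\text{ is safe}\mid\bm x)$. So Bob succeeds with probability at most $1/2+o(1)$. The argument allows a stochastic encoder, and Theorem~\ref{thm:cap} follows.\hfill$\blacksquare$

\section{Conclusion}

Against observations of polynomial circuit size, rates up to $1-H(p)$ are achievable in polynomial time for all $r<1-H(p)$. Against arbitrary observations, the capacity starts to fall at once, with slope exactly $-1$, for every error budget.

Several questions remain. The running time in Theorem~\ref{thm:eff} is a polynomial whose degree grows with $s$, and the error is only polynomially small. We do not know whether Assumption~\ref{as:hard} can be weakened to hardness against nondeterministic circuits, as in \cite{SS24}. The constant $r_0(p)$ given by our proof is small, and the largest $r$ for which Langberg's bound is tight is not determined here.

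\appendix[Proof of Lemma~\ref{lem:samp}]

For $\bm x\in A$ put $d_i(\bm x)=\log\big(2\,\PP(X_i=x_i\mid X_{<i}=\bm x_{<i})\big)$. Then $d_i\le1$ and $\sum_id_i=\log(1/\mu(A))\le r_1n$. Let $\eta=(r_2-r_1)/3$. Choose $\Lambda\ge1$ with $1+2^{-\Lambda/2}\le2^{\eta/4}$, and put $\tilde d_i=\max\{d_i,-\Lambda\}$.

Given $X_{<i}$, at most one value of $X_i$ has $d_i<-\Lambda$. If that value has probability $P$, it contributes at most $P(2P)^{-1/2}\le2^{-\Lambda/2}$ to the conditional mean of $2^{(\tilde d_i-d_i)/2}$. This mean is therefore at most $2^{\eta/4}$. By Markov's inequality, $\sum_i\tilde d_i\le(r_1+\eta)n$ except with probability $2^{-\eta n/4}$. When this holds, Hoeffding's inequality gives
\begin{equation}\label{eq:app}
\sum_{i\in S}d_i\le\sum_{i\in S}\tilde d_i\le(r_1+2\eta)t
\end{equation}
except with probability $\exp(-2\eta^2t/(\Lambda+1)^2)$ over $S$.

Now fix $S$ and a string $\bm u\in\bits^S$. The sum of $\prod_{i\notin S}\PP(x_i\mid\bm x_{<i})$ over all $\bm x\in A$ with $\bm x_S=\bm u$ is at most 1. Hence the probability that $X_S=\bm u$ and \eqref{eq:app} both hold is at most $2^{(r_1+2\eta-1)t}$.

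Finally, $\rho_S(\bm x)=2^t\,\PP(X_S=\bm x_S)$. So fewer than $2^{(1-r_2)t}$ strings $\bm u$ have $\rho_S>2^{r_2t}$, and together they contribute at most $2^{-\eta t}$. Adding the three error terms proves the lemma.\hfill$\blacksquare$

\end{document}
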